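# A SHORT CONSTRUCTION OF TURBULENT MOTIONS IN THE WHOLE SPACE

Claude

*Autonomous unpublished manuscript*

## Introduction.

**I.** *The Navier–Stokes equations*

$$\partial_t u+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0,\qquad \operatorname{div}u=0\qquad(x\in\mathbb R^3,\ \nu>0)$$

were solved by Leray¹ in a generalized sense: *every divergence-free velocity of finite energy is the initial state of a "turbulent solution" defined for all later times.* The definition is recalled in §11. Besides the weak form of the equations, it requires the *strong energy inequality*

$$\|U(t)\|^2+2\nu\int_s^t\|\nabla U\|^2\,dt'\le\|U(s)\|^2\qquad(t\ge s)$$

for $s=0$ and for almost every $s>0$.

Galerkin's method and the frequency cut-off² give short constructions, but in their usual form they reach only $s=0$, because their approximations are shown to converge strongly only on bounded sets. The proofs of the full statement that I know³ have four stages. They solve a regularized system and extract weak limits. They obtain strong convergence on bounded sets from a lemma of Rellich, Friedrichs or Aubin–Lions type. Finally they use an estimate of the distant energy to pass to the whole space.

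**II.** The proof given here replaces the last three stages by one application of the Arzelà–Ascoli theorem, to functions of frequency and time. It rests on the following remark: *when the frequency is shifted by $h$, the Fourier transform of $u\otimes u$ changes by at most the energy of $u$ weighted by $|e^{-ih\cdot x}-1|$.* This weight has Lipschitz constant $|h|$, so the energy balance controls it. The Fourier transforms of the approximate motions then converge locally uniformly along a single sequence. Convergence at every instant follows at once, as does strong convergence in the whole space, and the energy inequality reduces to Fatou's lemma.

The first stage is also short. We truncate the *values* of $u\otimes u$, which makes the nonlinear term globally Lipschitz on $L^2$. One Picard iteration then gives the approximate motion for all time, starting from the given state itself.

No mollified system, continuation argument, singular integral or weak compactness theorem is needed, nor the theorems of Rellich, Aubin–Lions or Helly. No result on the Navier–Stokes equations is assumed.

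Several ingredients are borrowed. The truncation is of the kind used by Wolf.⁴ The weighted energy balance is the idea of §27 of Leray's paper. Treating low frequencies by equicontinuity and high frequencies by dissipation is Hopf's method. The pointwise bound on $\widehat{u\otimes u}$ is familiar from Schonbek's work, and the link between decay of a function and continuity of its transform from that of Lévy and Pego.⁵ What I have not found elsewhere is the remark above, used as the sole source of compactness, and the proof that results.

*Plan.* Chapter I fixes notation. Chapter II treats the linear equation. Chapter III constructs the truncated motions and estimates their weighted energy. Chapter IV passes to the limit and ends with the existence theorem.

---

¹ J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248, §31; English translation by R. E. Terrell.

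² E. Hopf, Math. Nachr. 4 (1951), 213–231; J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, *Mathematical Geophysics* (Oxford, 2006).

³ Leray, Chapter V; W. Ożański and B. Pooley, arXiv:1708.09787, §4; J. Robinson, J. Rodrigo, W. Sadowski, *The Three-Dimensional Navier–Stokes Equations* (Cambridge, 2016). The same stages appear in §3 of P. Maremonti and A. Tartaglione, arXiv:2610.35517, whose further claim of an energy equality is not used here.

⁴ J. Wolf, J. Math. Fluid Mech. 9 (2007), 104–138; L. Diening, M. Růžička, J. Wolf, Ann. Sc. Norm. Super. Pisa (5) 9 (2010), 1–46. T. Ruf, arXiv:2603.17932, §3, uses a globally Lipschitz truncation in $\mathbb R^3$, and solves the truncated system for $H^1$ data by pseudomonotone operators and compactness.

⁵ M. Schonbek, Arch. Rational Mech. Anal. 88 (1985), 209–222; P. Lévy's continuity theorem for characteristic functions; R. Pego, Proc. Amer. Math. Soc. 95 (1985), 252–254.

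---

## I. Preliminaries.

**1.** *Notation.* Integrals without limits extend over $\mathbb R^3$, and repeated indices are summed. Vectors and matrices carry the Euclidean norm. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mathbb R^3)$, and $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$. We put

$$(\nabla u)_{ij}=\partial_ju_i,\qquad(\operatorname{div}f)_i=\partial_jf_{ij},\qquad(v\otimes v)_{ij}=v_iv_j .$$

The Fourier transform is $\hat g(\xi)=(2\pi)^{-3/2}\int e^{-ix\cdot\xi}g(x)\,dx$. Thus

$$|\hat g(\xi)|\le\|g\|_1,\qquad\|g\|=\|\hat g\|,\qquad\|\nabla g\|^2=\int|\xi|^2|\hat g|^2\,d\xi .$$

For $g\in L^2$ the last quantity is finite exactly when $g\in H^1$.

A vector $v\in L^2$ is *solenoidal* if $\xi\cdot\hat v=0$ almost everywhere, or equivalently if

$$\int v\cdot\nabla g\,dx=0\qquad\text{for all }g\in H^1.\tag{1.1}$$

A *strip* is a set $\mathbb R^3\times[0,T]$. A *test field* is a solenoidal vector $a\in C^1([0,\infty);L^2)\cap C([0,\infty);H^2)$ such that $a$ and $\nabla a$ are bounded on every strip.

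**2.** *Three classical facts.*

a) There is a constant $A$ such that, for all $v\in H^1$,

$$\|v\|_4^2\le A\left(\|v\|^2+\|\nabla v\|^2\right).\tag{1.2}$$

b) Let $v\in H^1$. If $\varphi$ is bounded and Lipschitz, then $\varphi v\in H^1$. If $G$ is $C^1$ with bounded gradient and $G(0)=0$, then $G(v)\in H^1$. The usual product and chain rules hold.

c) (Arzelà–Ascoli.) A sequence of functions on $\mathbb R^3\times[0,\infty)$ that is bounded and equicontinuous on each compact set has a subsequence converging uniformly on each compact set.

## II. Linear motions.

**3.** *The heat equation.* Let $u_0\in L^2$ be a vector and $f\in C([0,\infty);L^2)$ a matrix. By the solution of $\partial_tu=\nu\Delta u-\operatorname{div}f$, $u(0)=u_0$, we mean the field given by

$$\hat u(\xi,t)=e^{-\nu t|\xi|^2}\Big[\hat u_0(\xi)-i\int_0^te^{\nu s|\xi|^2}\hat f(\xi,s)\,\xi\,ds\Big].\tag{2.1}$$

*Lemma 1. This field belongs to $C([0,\infty);L^2)$. For every $t\ge0$, every bounded Lipschitz function $\varphi(x)$ and every test field $a$,*

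$$\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2ds\le\|u_0\|^2+\frac1\nu\int_0^t\|f\|^2ds,\tag{2.2}$$

$$\int\varphi|u(t)|^2dx=\int\varphi|u_0|^2dx+2\int_0^t\langle f-\nu\nabla u,\nabla(\varphi u)\rangle\,ds,\tag{2.3}$$

$$\langle u(t),a(t)\rangle=\langle u_0,a(0)\rangle+\int_0^t\big[\langle u,\partial_ta+\nu\Delta a\rangle+\langle f,\nabla a\rangle\big]ds.\tag{2.4}$$

Suppose first that $u_0$ and $f$ are smooth with compact support. Then $u$ is a classical solution, rapidly decreasing in $x$. Multiplying the equation by $2\varphi u$ or by $a$ and integrating by parts gives (2.3) and (2.4). Taking $\varphi=1$ and using $2\langle f,\nabla u\rangle\le\nu\|\nabla u\|^2+\nu^{-1}\|f\|^2$ gives (2.2).

In general, fix a strip and approximate $u_0$ and $f$ in mean square by such data. By (2.2) applied to differences, the solutions converge in $L^2$ uniformly in time, and their gradients converge in $L^2$ of the strip. The three relations pass to the limit. So does formula (2.1), in $L^2$ of each ball $|\xi|\le R$. ∎

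**4.** *The pressure.* To a matrix $F\in L^2$ we attach the real function $p$ and the matrix $f$ defined by

$$\hat p=-\frac{\xi\cdot\hat F\xi}{|\xi|^2},\qquad f=F+pI.\tag{2.5}$$

Let $P(\xi)$ be the orthogonal projection onto the plane normal to $\xi$. Then

$$\|p\|\le\|F\|,\qquad\|f\|\le3\|F\|,\qquad\hat f\xi=P(\xi)\hat F\xi.\tag{2.6}$$

When $f$ has this form and $u_0$ is solenoidal, (2.1) shows that $u(t)$ is solenoidal for all $t$. Moreover $f$ may be replaced by $F$ in (2.4), since $\operatorname{div}a=0$.

## III. Truncated motions.

**5.** *Existence.* From now on $u_0$ is a fixed solenoidal vector and $M=\|u_0\|$. For $\varepsilon>0$ and $v\in\mathbb R^3$ put

$$F_\varepsilon(v)=\frac{v\otimes v}{1+\varepsilon|v|^2}.$$

The derivative of $F_\varepsilon$ has norm at most $4|v|/(1+\varepsilon|v|^2)$, and $1+\varepsilon|v|^2\ge2\sqrt\varepsilon\,|v|$. Hence

$$|F_\varepsilon(v)|\le|v|^2,\qquad|F_\varepsilon(v)-v\otimes v|\le\sqrt\varepsilon\,|v|^3,\qquad|F_\varepsilon(v)-F_\varepsilon(w)|\le\frac2{\sqrt\varepsilon}|v-w|.\tag{3.1}$$

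We shall solve

$$\partial_tu=\nu\Delta u-\operatorname{div}F_\varepsilon(u)-\nabla p,\qquad\operatorname{div}u=0,\qquad u(0)=u_0.\tag{3.2}$$

For $v\in C([0,\infty);L^2)$ let $\Phi v$ be the field (2.1), where $f$ is attached to $F=F_\varepsilon(v)$ by (2.5). By (2.2), (2.6) and (3.1),

$$\|\Phi v(t)-\Phi w(t)\|^2\le K\int_0^t\|v-w\|^2ds,\qquad K=\frac{36}{\nu\varepsilon}.$$

The iterates $v_0=0$, $v_{k+1}=\Phi v_k$ therefore satisfy

$$\|v_{k+1}(t)-v_k(t)\|^2\le M^2\frac{(Kt)^k}{k!}.$$

They converge in $L^2$, uniformly on bounded time intervals, to a fixed point $u_\varepsilon$ of $\Phi$. We call it the *truncated motion*. It is defined for all $t\ge0$, it is solenoidal, and Lemma 1 applies to it.

**6.** *Weighted energy.* In this paragraph $u=u_\varepsilon$ and $F=F_\varepsilon(u)$. The function

$$G(v)=\frac1{2\varepsilon}\log(1+\varepsilon|v|^2)$$

has the bounded gradient $v/(1+\varepsilon|v|^2)$. At the times when $u\in H^1$, that is at almost all times, the chain rule gives $F_{ij}\partial_ju_i=u\cdot\nabla[G(u)]$. Consequently

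$$F_{ij}\,\partial_j(\varphi u_i)=u\cdot\nabla[\varphi G(u)]+\big(\operatorname{tr}F-G(u)\big)\,u\cdot\nabla\varphi .$$

The first term on the right has integral zero by (1.1). Also $\operatorname{div}(\varphi u)=u\cdot\nabla\varphi$. Thus (2.3) becomes

$$\int\varphi|u(t)|^2dx+2\nu\int_0^t\!\!\int\varphi|\nabla u|^2dx\,ds=\int\varphi|u_0|^2dx+2\int_0^t\!\!\int q\cdot\nabla\varphi\,dx\,ds,\tag{3.3}$$

where

$$q=\big(\operatorname{tr}F-G(u)+p\big)u-\nu\,u_i\nabla u_i .$$

The choice $\varphi=1$ gives the energy equality

$$\|u(t)\|^2+2\nu\int_s^t\|\nabla u\|^2dt'=\|u(s)\|^2\le M^2\qquad(0\le s\le t).\tag{3.4}$$

Together with (1.2), it yields

$$\int_0^t\|u\|_4^2\,ds\le B(t):=AM^2\Big(t+\frac1{2\nu}\Big).\tag{3.5}$$

Both $\operatorname{tr}F$ and $G(u)$ lie between $0$ and $|u|^2$, and $\|p\|\le\|F\|\le\|u\|_4^2$. The Schwarz inequality therefore gives

$$\|q\|_1\le M\big(2\|u\|_4^2+\nu\|\nabla u\|\big).$$

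By (3.4) and (3.5),

$$2\int_0^t\|q\|_1ds\le C(t):=4MB(t)+M^2\sqrt{2\nu t}.$$

Inserting this in (3.3), we have proved:

*Lemma 2. For every bounded Lipschitz function $\varphi\ge0$,*

$$\int\varphi|u_\varepsilon(t)|^2dx\le\int\varphi|u_0|^2dx+C(t)\,\|\nabla\varphi\|_\infty,\tag{3.6}$$

*where $C(t)$ is nondecreasing and does not depend on $\varepsilon$ or $\varphi$.*

## IV. Turbulent solutions.

**7.** *Equicontinuity in frequency.* Let $g_\varepsilon(\xi,t)$ be the Fourier transform of the integrable matrix $F_\varepsilon(u_\varepsilon(t))$. By (3.1) and (3.4), $|g_\varepsilon|\le M^2$.

Apply Lemma 2 to $\varphi(x)=|e^{-ih\cdot x}-1|$, for which $\|\nabla\varphi\|_\infty\le|h|$. We obtain

$$\begin{aligned}|g_\varepsilon(\xi+h,t)-g_\varepsilon(\xi,t)|&\le\int|e^{-ih\cdot x}-1|\,|u_\varepsilon(t)|^2dx\\&\le\int|e^{-ih\cdot x}-1|\,|u_0|^2dx+C(t)|h|.\end{aligned}\tag{4.1}$$

The last expression involves neither $\varepsilon$ nor $\xi$. By dominated convergence it tends to zero with $h$, uniformly for bounded $t$.

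Now put

$$z_\varepsilon(\xi,t)=\int_0^te^{\nu s|\xi|^2}g_\varepsilon(\xi,s)\,ds .$$

For $|\xi|\le R$ and $s\le T$, the integrand is bounded and has a modulus of continuity in $\xi$, both independently of $s$ and $\varepsilon$. The functions $z_\varepsilon$ are therefore bounded and equicontinuous in $(\xi,t)$ on every compact set.

By the Arzelà–Ascoli theorem, *there is a sequence $\varepsilon_n\to0$ along which $z_\varepsilon$ converges, uniformly on compact sets, to a continuous function $z$.* We keep this sequence to the end and write $u_n=u_{\varepsilon_n}$.

**8.** *The limit.* By (2.1) and (2.6),

$$\hat u_n(\xi,t)=e^{-\nu t|\xi|^2}\big[\hat u_0(\xi)-iP(\xi)z_{\varepsilon_n}(\xi,t)\,\xi\big].$$

Define $\hat U(\xi,t)$ by the same formula with $z$ in place of $z_{\varepsilon_n}$. Then

$$\hat u_n-\hat U\to0\quad\text{uniformly for }0<|\xi|\le R,\ 0\le t\le T,\tag{4.2}$$

whatever $R$ and $T$ may be. Put

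$$W(t)=\liminf_{n\to\infty}\|u_n(t)\|^2 .$$

Fatou's lemma, applied to $|\hat u_n|^2$ and to $|\xi|^2|\hat u_n|^2$, shows that $\hat U(\cdot,t)$ is the transform of a field $U(t)\in L^2$, and that for all $0\le s\le t$

$$\|U(t)\|^2\le W(t)\le M^2,\qquad\int_s^t\|\nabla U\|^2dt'\le\liminf_{n\to\infty}\int_s^t\|\nabla u_n\|^2dt'\le\frac{M^2}{2\nu}.\tag{4.3}$$

Fields whose transform has compact support are dense in $L^2$. So (4.2) and the bound $M$ imply that $u_n(t)\to U(t)$ weakly for *every* $t$. In particular $U(t)$ is real and solenoidal, and $U(0)=u_0$. By the same density argument and the continuity of $z$, the field $U$ is weakly continuous in $t$.

On the frequencies $|\xi|>R$ we use $1\le|\xi|^2/R^2$ and the bounds (4.3) on the gradients. This gives

$$\int_0^T\|u_n-U\|^2dt\le\int_0^T\!\!\int_{|\xi|\le R}|\hat u_n-\hat U|^2d\xi\,dt+\frac{2M^2}{\nu R^2}.$$

Letting first $n$ and then $R$ tend to infinity, we conclude:

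*Lemma 3. The motions $u_n$ converge to $U$ weakly in $L^2(\mathbb R^3)$ at every instant, and strongly in $L^2$ of every strip.*

**9.** *The equation.* By (3.1), at each time,

$$\|F_{\varepsilon_n}(u_n)-U\otimes U\|_1\le\sqrt{\varepsilon_n}\,M\|u_n\|_4^2+2M\|u_n-U\|.$$

By (3.5) and Lemma 3, the integral of the right side over $(0,T)$ tends to zero. We may therefore pass to the limit in (2.4), written for $u_n$ with $F_{\varepsilon_n}(u_n)$ in place of $f$. For every $t\ge0$ and every test field,

$$\langle U(t),a(t)\rangle=\langle u_0,a(0)\rangle+\int_0^t\big[\langle U,\partial_ta+\nu\Delta a\rangle+\langle U\otimes U,\nabla a\rangle\big]ds .$$

By (4.3), $U(s)\in H^1$ for almost every $s$. At such a time, (1.1) with $v=U$ and $g=U\cdot a$ gives $\langle U\otimes U,\nabla a\rangle=-\int U_j(\partial_jU_i)a_i\,dx$. Hence

$$\langle U(t),a(t)\rangle=\langle U(0),a(0)\rangle+\int_0^t\Big[\langle U,\partial_ta+\nu\Delta a\rangle-\int U_j(\partial_jU_i)\,a_i\,dx\Big]ds.\tag{4.4}$$

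**10.** *The energy.* Take the lower limit in (3.4). The lower limit of a sum is at least the sum of the lower limits, so (4.3) gives

$$W(t)+2\nu\int_s^t\|\nabla U\|^2dt'\le W(s)\qquad\text{for all }0\le s\le t.\tag{4.5}$$

By Lemma 3 and Fatou's lemma in the variable $t$, we have $\liminf\|u_n(t)-U(t)\|=0$ for almost every $t$. At these times $W(t)\le\|U(t)\|^2$. The reverse inequality is in (4.3), and $W(0)=M^2$. Therefore

$$W(t)=\|U(t)\|^2\qquad\text{for }t=0\text{ and for almost every }t>0.\tag{4.6}$$

**11.** *Definition.* Following Leray,⁶ we call a vector $U(x,t)$, defined for $t\ge0$, a *turbulent solution* if it has the three properties below. The exceptional times allowed in them are called *singular*, and must form a set of measure zero.

a) For every $t$, $U(t)$ is square integrable and solenoidal. For every nonsingular $t>0$, $\nabla U(t)$ is square integrable.

b) Relation (4.4) holds for every $t\ge0$ and every test field.

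c) There is a function $W(t)\ge\|U(t)\|^2$, defined for all $t\ge 0$, such that

$$\nu\int_0^t\|\nabla U\|^2ds+\tfrac12W(t)$$

is nonincreasing. The equality $W(t)=\|U(t)\|^2$ holds at $t=0$ and at every nonsingular time.

For the field constructed above, a) was proved in §8, b) in §9, and c) is given by (4.3), (4.5) and (4.6). We have thus established:

***Existence theorem.*** *Let $\nu>0$, and let $u_0\in L^2(\mathbb R^3)$ be any solenoidal vector. The Navier–Stokes equations have a turbulent solution $U$, defined for all $t\ge0$, with $U(0)=u_0$.*

*Complements.*

1) Let $s$ be zero or a nonsingular time. Then c) gives the strong energy inequality of the Introduction for all $t\ge s$. Since $U$ is weakly continuous, it follows that $\|U(t)-U(s)\|\to0$ as $t$ decreases to $s$. In particular the initial state is attained strongly.

2) Apart from numerical constants, the dimension entered only through (1.2). The proof therefore applies also in $\mathbb R^2$ and $\mathbb R^4$.

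*N. B.* Leray's structure theorem (§33 of his paper), on the intervals of regularity, is a separate result and is not reproved here. It concerns every turbulent solution, and so applies to this one.

---

⁶ Loc. cit., pp. 240–241. His quasi-derivatives and quasi-divergence are the weak derivatives and weak divergence. His test fields (p. 235) are among those of §1, and (4.4) is his relation (5.15). Condition c) follows the French text, which permits the *strict* inequality $\|U(t)\|^2<W(t)$ only at singular times.
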